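\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\title{The difference of two connections and the quasi-local mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this article, we give a short proof of the curvature formula of Chen, Wang and Yau for the quasi-local energy. It is one application of Stokes' theorem to the difference of the reference and the physical connections. The proof does not use the spacetime Minkowski formula, covers the Minkowski, anti-de Sitter and Schwarzschild references at once, and needs no hypothesis on the normal connection. It also corrects one term of the formula. Their upper bound follows from the arithmetic--geometric mean inequality, and their rigidity theorems from the same positive mass theorems as before.
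\end{abstract}
\maketitle

\section{Introduction}
In this article, we simplify the proof of the main results of Chen, Wang and Yau \cite{CWY}. These are an integral identity which compares a surface in a physical spacetime with an isometric copy in a reference spacetime, the resulting formula and upper bound for the quasi-local energy, and the rigidity theorems which follow. Numbers and formulas quoted from \cite{CWY} refer to its arXiv version.

The model for the identity is Herglotz's proof \cite{Herglotz} of the rigidity of convex surfaces. If two isometric closed surfaces in $\R^3$ have second fundamental forms $h$ and $h'$, and $u$ is the support function of the first, then
\[ \int (\tr h-\tr h')\,d\Sigma=\int \det(h-h')\,u\,d\Sigma. \]
In \cite{CWY}, this is carried over to spacetimes by means of a conformal Killing--Yano 2-form $Q$. The Minkowski formula of Wang, Wang and Zhang \cite{WWZ} is applied to the reference surface. Its proof is then repeated for the physical surface, by expanding the Codazzi equations and the derivatives of the components of $Q$, and the two results are subtracted. The two normal connection forms are assumed to be equal.

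We subtract first, and do not split into tangential and normal parts. The two ambient connections act on one vector bundle over the surface. Let $B$ be their difference. The derivative of the 1-form $B\wedge Q$ has two terms. When it falls on $Q$, it gives the integrand of the quasi-local energy. When it falls on $B$, it gives the difference of the two curvature tensors and a commutator. This is the whole proof of the identity, Theorem \ref{main}.

The formulas of \cite{CWY} for all three references are read off in Corollary \ref{components} and Theorem \ref{energy}. One term of them is incorrect as printed; Remark \ref{error} gives a counterexample. That term vanishes in every application made there. The upper bound is Theorem \ref{bound}, and the rigidity theorems are Theorem \ref{minkowski}, Corollary \ref{euclid} and Theorem \ref{hyperbolic}. For these we follow the strategy of \cite{CWY} and quote the same embedding and positive mass theorems, which we do not reprove. No result of \cite{CWY} or \cite{WWZ} is used.

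The ingredients have precedents. Differentiating a difference of connections is the transgression argument of Chern and Simons \cite{CS}. Chen, Nester and Tung \cite{CNT} write quasi-local energy in terms of such a difference, and Liu and Yu \cite{LiuYu} relate their expression to the Wang--Yau energy. Integrals of curvature against $Q$ go back to Penrose \cite{Penrose}; in linearized gravity their integrands differ from the ADM integrands by exact forms \cite{HHL}. In the Riemannian case, related asymptotic formulas are due to Miao, Tam and Xie \cite{MTX}. When the normal connection forms agree, $B\wedge Q$ is the difference of the two vector fields used in \cite{CWY}, turned through a right angle. The saving comes from the way it is differentiated.

\section{The Killing--Yano 2-form and the two connections}
The reference spacetime $\mathfrak N$ has the metric
\[ -f(r)^2dt^2+f(r)^{-2}dr^2+r^2dS^2 \]
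and the Levi-Civita connection $D$. The choices $f^2=1$, $1+r^2$ and $1-2m/r$ give the Minkowski, anti-de Sitter and Schwarzschild spacetimes. Put $T=\partial/\partial t$ and $Q=r\,dr\wedge dt$.

\begin{lemma}\label{DQ}
For every vector $v$, we have $D_vQ=T^\flat\wedge v^\flat$.
\end{lemma}
\begin{proof}
Note that $T^\flat=-f^2dt$. The $(t,r)$-planes are totally geodesic with area form $dr\wedge dt$. So for $v$ tangent to them, $D_vQ=dr(v)\,dr\wedge dt=T^\flat\wedge v^\flat$. For $v$ tangent to the spheres, $D_vdt=0$ and $D_vdr=r^{-1}f^2v^\flat$, so $D_vQ=f^2v^\flat\wedge dt=T^\flat\wedge v^\flat$.
\end{proof}

Let $\Sigma$ be a closed oriented spacelike surface in a spacetime $N$, with Gauss curvature $K$, and let $X:\Sigma\to\mathfrak N$ be an isometric embedding. Let $e_1,e_2$ be a local positive orthonormal frame of $\Sigma$; the indices $a,b,c$ run over $1,2$. Choose orthonormal normal frames $\{e_3,e_4\}$ in $\mathfrak N$ and $\{e_3',e_4'\}$ in $N$, with $e_4$ and $e_4'$ future timelike. Set
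\[ (h_3)_{ab}=\langle D_ae_3,e_b\rangle,\qquad (h_4)_{ab}=\langle D_ae_4,e_b\rangle,\qquad \alpha_a=\langle D_ae_3,e_4\rangle. \]
Define $h_3',h_4',\alpha'$ in the same way in $N$, and put
\[ k_3=h_3-h_3',\qquad k_4=h_4-h_4',\qquad \beta=\alpha-\alpha'. \]
The curvature tensors of $N$ and $\mathfrak N$ are $R$ and $R^0$, with the convention
\[ R(v,w,y,z)=\langle([D_v,D_w]-D_{[v,w]})z,y\rangle. \]

We identify $TN|_\Sigma$ with $X^*T\mathfrak N$ by using $dX$ on tangent vectors and sending $e_3',e_4'$ to $e_3,e_4$. This bundle now has two metric connections: $D$, and the connection $D'$ of $N$. Their difference $B=D-D'$ is a 1-form with values in skew endomorphisms. We regard a skew endomorphism $S$ as the 2-form $\langle S\,\cdot,\cdot\rangle$. Both connections induce the Levi-Civita connection of $\Sigma$. Hence, in the dual coframe $\theta^1,\dots,\theta^4$,
\begin{equation}\label{B}
B_a=(k_3)_{ab}\,\theta^3\wedge\theta^b+(k_4)_{ab}\,\theta^4\wedge\theta^b+\beta_a\,\theta^3\wedge\theta^4.
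\end{equation}
We also regard a 4-form on the bundle as a number, by evaluating it on $(e_1,e_2,e_3,e_4)$. This identification is parallel, because the connections are metric.

\section{The comparison identity and the quasi-local energy}
Define two 2-forms on the bundle by
\[ W=(R-R^0)(e_1,e_2,\cdot,\cdot),\qquad C=[B_1,B_2], \]
and let
\[ \mathcal H=-\langle T,e_4\rangle\tr k_3+\langle T,e_3\rangle\tr k_4+\beta(T^\top), \]
where $T^\top$ is the part of $T$ tangent to $X(\Sigma)$.

\begin{theorem}\label{main}
For any isometric embedding $X$ and any choice of the two normal frames,
\begin{equation}\label{identity}
\int\mathcal H\,d\Sigma=\int (W+C)\wedge Q\;d\Sigma.
\end{equation}
\end{theorem}
\begin{proof}
Let $\eta$ be the 1-form on $\Sigma$ given by $\eta(v)=B_v\wedge Q$. Then
\[ d\eta(e_1,e_2)=d^DB(e_1,e_2)\wedge Q-(B_1\wedge D_2Q-B_2\wedge D_1Q). \]
The curvature of $D'=D-B$ on $(e_1,e_2)$ is that of $D$, minus $d^DB(e_1,e_2)$, plus $[B_1,B_2]$. With our convention for $R$, this says $d^DB(e_1,e_2)=W+C$. By Lemma \ref{DQ} and \eqref{B},
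\[
\begin{split}
B_1\wedge D_2Q-B_2\wedge D_1Q&=T^\flat\wedge(B_1\wedge\theta^2-B_2\wedge\theta^1)\\
&=T^\flat\wedge\big[\theta^1\wedge\theta^2\wedge(\tr k_3\,\theta^3+\tr k_4\,\theta^4)+(\beta_1\theta^2-\beta_2\theta^1)\wedge\theta^3\wedge\theta^4\big]\\
&=\mathcal H.
\end{split}
\]
Since $\int d\eta=0$, the theorem follows.
\end{proof}

To obtain the formulas of \cite{CWY}, we write \eqref{identity} in components in the case $\beta=0$.

\begin{corollary}\label{components}
If $\alpha=\alpha'$, then
\begin{equation}\label{comp}
\begin{split}
\int\mathcal H\,d\Sigma=\int\Big\{&\big[2\det h_3-2\det h_4-\tr h_3\tr h_3'+h_3\cdot h_3'+\tr h_4\tr h_4'-h_4\cdot h_4'\big]Q_{34}\\
&+{(R-R^0)^{ab}}_{a4}\,Q_{b3}-{(R-R^0)^{ab}}_{a3}\,Q_{b4}\\
&+\big(2[h_3,h_4]-[h_3,h_4']-[h_3',h_4]\big)_{12}\,Q_{12}\Big\}\,d\Sigma.
\end{split}
\end{equation}
\end{corollary}
\begin{proof}
For any 2-form $S$,
\[ S\wedge Q=S_{12}Q_{34}+S_{34}Q_{12}+(S_{14}Q_{23}-S_{24}Q_{13})-(S_{13}Q_{24}-S_{23}Q_{14}). \]
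We have $C(y,z)=\langle B_1y,B_2z\rangle-\langle B_2y,B_1z\rangle$. So \eqref{B} with $\beta=0$ gives
\[ C_{12}=\det k_3-\det k_4,\qquad C_{34}=[k_3,k_4]_{12},\qquad C_{a3}=C_{a4}=0. \]
The Gauss and Ricci equations in $N$ are $R_{1212}=K-\det h_3'+\det h_4'$ and $R_{1234}=-(d\alpha')_{12}-[h_3',h_4']_{12}$. Subtracting those in $\mathfrak N$,
\[ W_{12}=\det h_3-\det h_4-\det h_3'+\det h_4',\qquad W_{34}=([h_3,h_4]-[h_3',h_4'])_{12}. \]
Now put $S=W+C$ and use $\det(h-h')=\det h+\det h'-\tr h\tr h'+h\cdot h'$.
\end{proof}

For the Minkowski and anti-de Sitter references the curvature is constant, so $R^0$ drops out of \eqref{comp}.

The quasi-local energy \cite{WY,CWYads,CWWY} is defined in the canonical gauge. Here $e_3$ is the outward unit normal orthogonal to $T$, and the frame in $N$ is fixed by $\tr h_4'=\tr h_4$. The definition is
\[ E(\Sigma,X,T)=\frac1{8\pi}\int\big[-\langle T,e_4\rangle(\tr h_3-\tr h_3')+\alpha(T^\top)-\alpha'(T^\top)\big]d\Sigma. \]
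In $\R^{3,1}$, any constant future timelike unit vector can be taken as $T$ after a Lorentz transformation. The integrand above is $\mathcal H$, so Theorem \ref{main} gives the following.

\begin{theorem}\label{energy}
For each of the three references, in the canonical gauge,
\[ E(\Sigma,X,T)=\frac1{8\pi}\int(W+C)\wedge Q\;d\Sigma. \]
If $\alpha=\alpha'$, then $8\pi E(\Sigma,X,T)$ equals the right hand side of \eqref{comp}.
\end{theorem}

\begin{remark}\label{error}
Corollary \ref{components} corresponds to Theorems 3.1, 5.1 and 6.1 of \cite{CWY}, and Theorem \ref{energy} to Theorems 3.2, 5.2 and 6.2. Apart from a misplaced bracket in Theorem 3.2, the only difference is the coefficient of $Q_{12}$. In our notation it is printed there as $([h_3,h_4']+[h_3',h_4])_{12}$. The two versions agree when $X(\Sigma)$ lies in a slice of constant $t$, since then $Q_{12}=0$.

In general the printed version fails. With $N=\R^{3,1}$, $X$ the inclusion and equal frames, it asserts that $\int[h_3,h_4]_{12}Q_{12}\,d\Sigma=0$. Take a closed surface in $\R^3$ containing the cylinder $\{(\cos\phi,\sin\phi,z):|z|<1\}$. Let $\Sigma$ be the graph $t=\epsilon\tau$ over it, where $\tau$ is supported in the cylinder and $\tau_\phi\not\equiv0$. On the cylinder, in the canonical gauge, $h_3=d\phi^2+O(\epsilon)$, $h_4=\epsilon\nabla^2\tau+O(\epsilon^2)$ and $Q=\epsilon z\,dz\wedge d\tau$. The integral is therefore
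\[ -\epsilon^2\int z\,\tau_\phi\tau_{\phi z}\,d\phi\,dz+O(\epsilon^3)=\frac{\epsilon^2}2\int\tau_\phi^2\,d\phi\,dz+O(\epsilon^3), \]
which is not zero for small $\epsilon\neq0$.
\end{remark}

\section{Upper bound of the Liu--Yau quasi-local mass}
We now take $f^2=1+\kappa^2r^2$ with $\kappa\ge0$, so that the slice $t=0$ is the space form of curvature $-\kappa^2$. Let $\Sigma$ be a sphere with $K>-\kappa^2$. By the theorems of Nirenberg \cite{Nirenberg} and Pogorelov (see \cite[Lemma 2.1]{ST2} for $\kappa>0$), $\Sigma$ embeds isometrically in this slice as the boundary of a convex body. For the outward normal $e_3$, the form $h_3$ is positive definite and $\det h_3=K+\kappa^2$. We place the origin inside the body and take $e_4=T/f$.

Let $\rho(r)=\int_0^r s\,f(s)^{-1}ds$ and $u=e_3(\rho)>0$. Then
\[ h_4=0,\qquad\alpha=0,\qquad Q_{12}=Q_{b3}=0,\qquad Q_{b4}=\nabla_b\rho,\qquad Q_{34}=u. \]
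So whenever $\alpha'=0$, formula \eqref{comp} becomes
\begin{equation}\label{slice}
\int f(\tr h_3-\tr h_3')\,d\Sigma=\int\Big\{\det h_3\,\big[2-\tr(h_3^{-1}h_3')\big]u-{R^{ab}}_{a3}\nabla_b\rho\Big\}d\Sigma.
\end{equation}

Suppose the mean curvature vector $H$ of $\Sigma$ in $N$ is spacelike, and take $e_3'=-H/|H|$. Then $\tr h_3'=|H|$ and $\tr h_4'=0$. For $\kappa=0$, the left hand side of \eqref{slice} is by definition $8\pi$ times the Liu--Yau mass $m_{LY}(\Sigma)$, while $u=X\cdot e_3$ and $\nabla_b\rho=X\cdot e_b$. The case $\kappa=0$ of the next theorem is thus \cite[Theorem 4.2]{CWY}. We write $x^+=\max\{x,0\}$.

\begin{theorem}\label{bound}
Let $\Sigma$ be a sphere in $N$ with $K>-\kappa^2$, and let $e_3'=-H/|H|$. Suppose that $\alpha'=0$, that ${R^{ab}}_{a4}=0$, and that $h_3'$ is positive definite. Then
\begin{equation}\label{upper}
\begin{split}
\int f(\tr h_3-|H|)\,d\Sigma&\le\int\Big\{2\Big[\det h_3-\sqrt{\det h_3\det h_3'}\Big]u-{R^{ab}}_{a3}\nabla_b\rho\Big\}d\Sigma\\
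&\le\int\Big\{2(R_{1212}+\kappa^2)^+u-{R^{ab}}_{a3}\nabla_b\rho\Big\}d\Sigma.
\end{split}
\end{equation}
In particular, the left hand side is at most zero if $R_{1212}\le-\kappa^2$ and $\nabla_b{R^{ab}}_{a3}=0$.
\end{theorem}
\begin{proof}
The first inequality is \eqref{slice} combined with the arithmetic--geometric mean inequality for the two positive eigenvalues of $h_3^{-1}h_3'$.

Since $\alpha'=0$ and $R_{12c4}=0$, the trace-free tensor $h_4'$ satisfies $\nabla_a(h_4')_{bc}=\nabla_b(h_4')_{ac}$. As in Hopf's theorem \cite{Hopf}, it is then the real part of a holomorphic quadratic differential on a sphere, and so it vanishes. The Gauss equations give $\det h_3-\det h_3'=R_{1212}+\kappa^2$. The second inequality now follows from $\sqrt{xy}\ge\min\{x,y\}$. For the last assertion, integrate the curvature term by parts.
\end{proof}

We turn to rigidity. The statements of \cite{CWY} carry the standing assumptions of the positive mass theorems, which we make explicit. The 3-manifold $M$ is compact, connected and orientable. The vector $H$ points inward, that is, $\langle H,\nu\rangle<0$ for the outward normal $\nu$ of $\partial M$ in $M$. (Otherwise the complement of a round ball in a flat torus would be a counterexample.) When we speak of its domain of dependence, $M$ is acausal. A convex boundary is one whose second fundamental form is positive definite.

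The theorem of Liu and Yau reads as follows \cite[Theorem 1 and Section 4.1]{LY}; see also \cite[Theorem 1.1]{Chow} for the equality case. \emph{Let $M$ be a spacelike hypersurface in a spacetime satisfying the dominant energy condition. Suppose that $\partial M$ has positive Gauss curvature and spacelike, inward pointing mean curvature vector. Then every component of $\partial M$ has $m_{LY}\ge0$. If one has $m_{LY}=0$, then $\partial M$ is connected, and $M$ embeds in $\R^{3,1}$, with the same first and second fundamental forms, as a graph over a convex body in $\R^3$.}

\begin{theorem}[{\cite[Theorem 4.3]{CWY}}]\label{minkowski}
Let $N$ satisfy the dominant energy condition, let $\Sigma$ bound a spacelike hypersurface $M$, and let $e_3'=-H/|H|$. Suppose that on $\Sigma$ the form $h_3'$ is positive definite and
\[ K>0,\qquad\alpha'=0,\qquad{R^{ab}}_{a4}=0,\qquad\nabla_b{R^{ab}}_{a3}=0,\qquad R_{1212}\le0. \]
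Then the interior of the domain of dependence of $M$ is isometric to an open subset of $\R^{3,1}$.
\end{theorem}
\begin{proof}
Each component of $\Sigma$ is a sphere, and has $m_{LY}\le0$ by Theorem \ref{bound}. By the Liu--Yau theorem, the initial data of $M$ are those of a graph in $\R^{3,1}$. In particular the energy density vanishes on $M$. By the dominant energy condition and the conservation theorem \cite[Section 4.3]{HE}, the domain of dependence is vacuum. By uniqueness of vacuum developments \cite{CBG}, its interior embeds isometrically in the domain of dependence of the graph.
\end{proof}

For a Riemannian 3-manifold $(M,\bar g)$ with curvature tensor $\bar R$, take $N$ with the metric $-dt^2+\bar g$ and $e_4'=\partial/\partial t$. Then $\alpha'=0$ and ${R^{ab}}_{a4}=0$, and $R=\bar R$ on vectors tangent to $M$. So Theorem \ref{bound} applies to any convex sphere with $K>-\kappa^2$. For $\kappa=0$ it is the bound on the Brown--York mass in \cite[Corollary 4.4]{CWY}.

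\begin{corollary}[{\cite[Theorem 4.5]{CWY}}]\label{euclid}
Let $(M,\bar g)$ have non-negative scalar curvature, and let its boundary be a convex sphere with $K>0$, $\nabla_b{\bar R^{ab}}{}_{a3}=0$ and $\bar R_{1212}\le0$. Then $\bar g$ is flat.
\end{corollary}
\begin{proof}
Theorem \ref{bound} gives $\int(\tr h_3-\tr h_3')\,d\Sigma\le0$. By Shi and Tam \cite[Theorem 1]{ST1}, if the scalar curvature is non-negative, $K>0$ and $\tr h_3'>0$, then this integral is positive unless $M$ is a domain in $\R^3$.
\end{proof}

\section{Quasi-local mass with a hyperbolic reference}
Here the positive mass theorem is the following \cite[Theorem 3.8]{ST2}. \emph{Let $\kappa>0$, let $(M,\bar g)$ have scalar curvature at least $-6\kappa^2$, and let $\partial M$ be a sphere with $K>-\kappa^2$ and positive mean curvature. Then, for any origin inside the reference surface,}
\begin{equation}\label{ST}
\int f(\tr h_3-\tr h_3')\,d\Sigma\ge0,
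\end{equation}
\emph{with equality only if $M$ is a domain in the hyperbolic space of curvature $-\kappa^2$.}

\begin{theorem}[{\cite[Theorem 5.4]{CWY}}]\label{hyperbolic}
Let $(M,\bar g)$ have scalar curvature at least $-6$, and let its boundary be a convex sphere with $K>-1$, $\nabla_b{\bar R^{ab}}{}_{a3}=0$ and $\bar R_{1212}\le-1$. Then $\bar g$ is hyperbolic.
\end{theorem}
\begin{proof}
Theorem \ref{bound} with $\kappa=1$ forces equality in \eqref{ST}.
\end{proof}

The statement in \cite{CWY} does not mention the sphere, but its proof uses it and it cannot be dropped. Indeed, consider the Horowitz--Myers metric \cite{HM}
\[ F^{-1}dr^2+F\,d\psi^2+r^2d\phi^2,\qquad F=r^2-r^{-1}, \]
with $\psi$ of period $4\pi/3$. The solid torus $1\le r\le2$ satisfies all the other hypotheses and is not hyperbolic.

The curvature bound in \cite{CWY} may also be read as $K\ge-1$. Since \eqref{ST} does not apply directly in that case, we add the following supplement.

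\begin{lemma}
The hypothesis $K>-1$ in Theorem \ref{hyperbolic} can be replaced by $K\ge-1$.
\end{lemma}
\begin{proof}
Suppose that $\min K=-1$; we derive a contradiction. For $1<\kappa\le2$, embed $\Sigma$ as in Section 4, bounding a convex body $\Omega$. Put the origin at the center of a largest ball in $\Omega$, of radius $\delta$. Below, the positive constants $c_i$ do not depend on $\kappa$.

The diameter of $\Omega$ is at most that of $\Sigma$, so $f,u,\delta\le c_1$. Also $u=\kappa^{-1}\sinh\kappa d\ge\delta$, where $d$ is the distance from the origin to the tangent plane. Formula \eqref{slice} for $N=\Sigma\times\R^{1,1}$ is the classical Minkowski formula $\int f\tr h_3\,d\Sigma=2\int(K+\kappa^2)u\,d\Sigma$. Together with \eqref{ST}, $f\ge1$ and $\Delta\rho=3f$ on $\Omega$, it gives
\[ 0<\int\tr h_3'\,d\Sigma\le c_2\int u\,d\Sigma=3c_2\int_\Omega f\le c_3\delta. \]
In the last step we used that $\Omega$ is covered by minimizing inward normal segments of length at most $\delta$, along which the Jacobian is at most $\cosh^2\kappa\delta$. Hence $c_4\le u\le c_1$.

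By \eqref{ST} and the first inequality in \eqref{upper}, we have $\int u\varphi_\kappa\,d\Sigma\ge0$, where
\[ \varphi_\kappa=K+\kappa^2-\sqrt{(K+\kappa^2)\det h_3'}. \]
As $\kappa\downarrow1$, the functions $\varphi_\kappa$ converge uniformly to $\varphi_1$. Since $\det h_3'=K-\bar R_{1212}\ge K+1$, we have $\varphi_1\le0$. Moreover $\varphi_1<0$ on the open set where $0<K+1<\min\det h_3'$. This set is not empty, because $K$ takes the value $-1$ and, by Gauss--Bonnet, a positive value. Therefore
\[ \limsup_{\kappa\downarrow1}\int u\varphi_\kappa\,d\Sigma\le c_4\int\varphi_1\,d\Sigma<0, \]
a contradiction.
\end{proof}

\end{document}
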